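\documentclass[aps,prx,preprint,amsmath,amssymb]{revtex4-2}

\newcommand{\EqRef}[1]{Eq.~\eqref{#1}}
\newcommand{\Lad}{\mathcal{L}^{+}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Real}{\mathop{\mathrm{Re}}}

\begin{document}

\title{Interspike intervals of neuronal populations under input of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the nonlinear response problem for the interspike interval (ISI) distribution of noisy integrate-and-fire neurons whose input mean and variance depend on time.
The response functions of all orders, for the ISI density, its moments and the joint law of consecutive intervals, follow from one triangular recursion.
For the leaky neuron they are finite expressions in parabolic cylinder functions.
We then prove that these functions give the exact dynamics far from stationarity.
After a stimulus onset, the response series converges on any finite time window, for every amplitude of the mean and for every modulation of the variance below 100\%. This limit is sharp.
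For sustained inputs of any amplitude, explicit weights make the series converge geometrically and uniformly in time.
\end{abstract}

\maketitle

\section{Introduction}

The intervals between the spikes of a neuron show features of its activity that the firing rate does not display.
In the cortex these interspike intervals (ISIs) vary widely from one spike to the next \cite{Softky1993}.
Auditory fibers driven by a tone fire near a preferred phase but skip a random number of cycles, so their ISI histograms have peaks at multiples of the period \cite{Rose1967,Longtin1991}.
Neurons also skip cycles in networks that oscillate because of delayed inhibition \cite{Brunel1999,Falorsi2025}.
In both cases the input is strongly modulated, and a small correction to the stationary ISI distribution cannot describe the outcome.

The standard setting for this problem is the integrate-and-fire (IF) neuron in the diffusion approximation.
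In units of the membrane time constant, its potential obeys
\begin{equation}\label{eq:sde}
 dV=[f(V)+\mu(t)]\,dt+\sqrt{2D(t)}\,dW ,
\end{equation}
and it is reset to $H$ whenever it reaches the threshold $\theta>H$.
We call $\gamma=(\mu,D)$ the input and treat two cases throughout.
In the first there is a reflecting barrier at $\alpha<H$, and $f$ is any continuous function on $[\alpha,\theta]$.
The second is the leaky (LIF) neuron, with $f(v)=-v$ and no barrier.

For constant input the ISI statistics are classical \cite{Siegert1951}.
For time-dependent input one can solve an integral equation numerically \cite{Buonocore1987,Plesser1999}, or use approximations suited to slow input or rare firing \cite{Schindler2004,Urdapilleta2009,Giorgini2024}.
Explicit results at general frequency and noise level come mainly from perturbation theory.
The firing-rate response is known at first order \cite{Brunel1999,Lindner2001,Richardson2007}, where it now has an operator-theoretic treatment that includes refractoriness \cite{Falorsi2026}.
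For the LIF neuron it is also known at second order in the mean input \cite{Voronenko2017}, and a resonant third-order term enters the analysis of network oscillations in Ref.~\cite{Brunel1999}.
For the passage time itself, Lindner found the linear corrections to the moments \cite{Lindner2004}.
Urdapilleta obtained series to all orders when a decaying exponential is added to the drift, including explicit terms for the Wiener and Ornstein--Uhlenbeck processes \cite{Urdapilleta2012,Urdapilleta2015}.
These series describe a single passage under one mode of the mean input.

The ISI distribution of a population also depends on when the previous spikes occurred.
Falorsi, Vinci and Mattia \cite{Falorsi2025} accounted for this through the joint density of potential and time since the last spike (see also Ref.~\cite{Dumont2016}).
They derived a hierarchy of partial differential equations for the ISI moments, and expressed the linear response of the ISI distribution as an integral of a Green function.
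Beyond first order they integrated the equations numerically.
To our knowledge, the higher response functions of this distribution have not been found, and it has not been shown that they can describe a strongly driven population.

Here we settle both points.
We first derive a recursion, Eqs.~\eqref{eq:rec} and \eqref{eq:rate}, for the response of every order to any number of modes in the mean and the variance.
For the LIF neuron its coefficients are explicit, \EqRef{eq:lif}.
We then prove that the resulting series gives the exact ISI statistics after a stimulus onset, Eqs.~\eqref{eq:onset} and \eqref{eq:entire}.
Once weighted, it does so for every bounded input whose variance stays away from zero, \EqRef{eq:resum}.

\section{Density equation}

We use the notation of Ref.~\cite{Falorsi2025}.
Let $g(v,\tau,t)$ be the density at time $t$ of a neuron that was reset at $t-\tau$ and has not fired since, and let $\nu_g(\tau,t)$ be its flux through the threshold.
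If $\nu(t)$ is the firing rate, the joint density of potential and age and its flux are
\begin{equation}\label{eq:factor}
 q(v,\tau,t)=g(v,\tau,t)\,\nu(t-\tau),\qquad
 \nu_q(\tau,t)=\nu_g(\tau,t)\,\nu(t-\tau).
\end{equation}
A tilde denotes the Laplace transform in $\tau$, with $\Real s\ge0$.
Then $\nu(t)=\tilde\nu_q(0,t)$, and wherever $\nu(t)>0$ the ISI distribution and its moments are
\begin{equation}\label{eq:moments}
 \rho(\tau,t)=\frac{\nu_q(\tau,t)}{\nu(t)},\qquad
 m_n(t)=\frac{(-\partial_s)^n\tilde\nu_q(s,t)|_{s=0}}{\nu(t)} .
\end{equation}
The numerators of the $m_n$ are the threshold fluxes of the moment hierarchy, so it suffices to find $\nu_q$.

By a test function we mean a $C^2$ function $\chi(v)$ with bounded first and second derivatives, and with $\chi'(\alpha)=0$ if there is a barrier.
Let $\Lad=(f+\mu)\partial_v+D\partial_v^2$ and $\langle q,\chi\rangle=\int q\chi\,dv$.
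Dynkin's formula for a neuron reset at $t-\tau$, weighted by $e^{-s\tau}\nu(t-\tau)$ and integrated over $\tau$, gives the density equation in weak form:
\begin{equation}\label{eq:weak}
 \frac{d}{dt}\langle\tilde q,\chi\rangle
 =\langle\tilde q,(\Lad-s)\chi\rangle-\tilde\nu_q(s,t)\,\chi(\theta)+\nu(t)\,\chi(H).
\end{equation}

\subsection{Entrained state}

We study the \emph{entrained state}, which the population reaches when it is started in the remote past.
Fix $0<d<M$, and let $\mathcal K$ be the set of real measurable inputs with $|\mu|\le M$ and $d\le D\le M$.
Distances between inputs are measured in the supremum norm $\|\cdot\|$.

Appendices~\ref{app:green} and \ref{app:state} prove the following statement.
\emph{There are $\eta,\lambda,C>0$, depending only on the neuron and on $d$ and $M$, such that the entrained state exists on $\mathcal K$ and extends holomorphically to all complex inputs within distance $\eta$ of $\mathcal K$. For these inputs, and for all $t$ and $\tau$,}
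\begin{equation}\label{eq:bound}
 |\nu(t)|\le C,\qquad
 |\nu_g(\tau,t)|+\int(1+|v|)\,|g(v,\tau,t)|\,dv\le Ce^{-\lambda\tau}.
\end{equation}
Equation~\eqref{eq:weak} and the normalization $\langle\tilde q(\cdot,0,t),1\rangle=1$ carry over to these inputs by analytic continuation.
By causality, the input needs to be bounded only up to the last time considered.
From now on, $C$ and $c$ are positive constants that may change from line to line.

\subsection{Response functions}

Let $\gamma_0=(\mu_0,D_0)\in\mathcal K$ be constant, with backward operator $\Lad_0$, firing rate $\nu_0$ and ISI density $\rho(\tau)$.
Consider
\begin{equation}
 \gamma(t)=\gamma_0+\sum_{j=1}^n\varepsilon_j\,(\mu_j,D_j)\,e^{\kappa_jt},\qquad\Real\kappa_j\ge0 .
\end{equation}
For a set $A$ of modes, write $\kappa_A=\sum_{j\in A}\kappa_j$.
A time shift by $t_0$ is equivalent to multiplying each $\varepsilon_j$ by $e^{\kappa_jt_0}$.
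The coefficients of $\prod_{j\in A}\varepsilon_j$ in $\tilde q$, $\tilde\nu_q$ and $\nu$ therefore have the form
\begin{equation}
 e^{\kappa_At}q_A(v,s),\qquad e^{\kappa_At}\,\HH^q_A(s),\qquad e^{\kappa_At}\,\HH^\nu_A .
\end{equation}
This defines the response functions of order $|A|$.
They satisfy $\HH^\nu_A=\HH^q_A(0)$ and $\HH^q_\emptyset=\nu_0\tilde\rho$.

For a general perturbation $\gamma=\gamma_0+\varepsilon\,\delta\gamma$, write $\nu_q=\sum_n\varepsilon^n\nu_q^{(n)}$.
Since $\nu_q$ is bounded and holomorphic in the input, $\nu_q^{(n)}$ is a bounded symmetric $n$-linear form evaluated at $\delta\gamma$.
Hence, if $\delta\gamma=\sum_j(\mu_j,D_j)e^{\kappa_jt}$ converges absolutely in norm,
\begin{equation}\label{eq:volterra}
 \tilde\nu_q^{(n)}(s,t)=\frac1{n!}\sum_{j_1,\dots,j_n}
 \HH^q_{\{j_1,\dots,j_n\}}(s)\,e^{(\kappa_{j_1}+\dots+\kappa_{j_n})t},
\end{equation}
where repeated modes count as distinct elements.
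For a continuous stimulus that starts at $t=0$ and has an absolutely integrable Laplace transform on a line $\Real\kappa>0$, the sums become integrals along that line.

\section{Nonlinear response theory}

Let $\Lad_j=\mu_j\partial_v+D_j\partial_v^2$.
The coefficient of $\prod_{j\in B}\varepsilon_j$ in \EqRef{eq:weak} is
\begin{equation}\label{eq:coeff}
 \HH^q_B(s)\,\chi(\theta)-\HH^\nu_B\,\chi(H)
 =\sum_{j\in B}\langle q_{B\setminus j},\Lad_j\chi\rangle
 -\langle q_B,(s+\kappa_B-\Lad_0)\chi\rangle .
\end{equation}
Solving for the densities $q_B$ would add one Green-function integral at each order.
We choose test functions for which the densities cancel instead.

\subsection{Elimination of the membrane potential}

We need test functions $\psi_A(v;\sigma)$, analytic in $\sigma$, such that
\begin{equation}\label{eq:psi}
 (\sigma-\kappa_A-\Lad_0)\,\psi_A=\sum_{j\in A}\Lad_j\psi_{A\setminus j},
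 \qquad \psi_A(v;0)=\delta_{A\emptyset},
\end{equation}
and such that $\psi:=\psi_\emptyset$ does not vanish identically for any $\sigma$.
With a barrier, we obtain them by integrating these linear ordinary differential equations from $\psi_A(\alpha;\sigma)=\delta_{A\emptyset}$ and $\psi_A'(\alpha;\sigma)=0$.
The condition at $\sigma=0$ then holds by uniqueness.
The LIF case is solved in the next subsection.

Fix $A$, put $\chi=\psi_{A\setminus B}(\cdot\,;s+\kappa_A)$ in \EqRef{eq:coeff}, and sum over $B\subseteq A$.
By \EqRef{eq:psi}, the last term contributes
\begin{equation}
 -\sum_{B\subseteq A}\ \sum_{j\in A\setminus B}\langle q_B,\Lad_j\psi_{(A\setminus B)\setminus j}\rangle .
\end{equation}
After $B\setminus j$ is renamed $B$, the first term gives the same sum with the opposite sign.
Only the boundary values remain:
\begin{equation}\label{eq:rec}
 \sum_{B\subseteq A}\HH^q_B(s)\,\psi_{A\setminus B}(\theta;s+\kappa_A)
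 =\sum_{B\subseteq A}\HH^\nu_B\,\psi_{A\setminus B}(H;s+\kappa_A).
\end{equation}

To close the system we need the rate response.
Define $\Delta_A(\sigma)=[\psi_A(\theta;\sigma)-\psi_A(H;\sigma)]/\sigma$, which is regular at $\sigma=0$.
Then
\begin{equation}\label{eq:rate}
 \sum_{B\subseteq A}\HH^\nu_B\,\Delta_{A\setminus B}(\kappa_A)=\delta_{A\emptyset}.
\end{equation}
For $\kappa_A\neq0$ this is \EqRef{eq:rec} at $s=0$.
For $\kappa_A=0$ we repeat the summation at $s=0$ with the test functions $\varphi_A=\partial_\sigma\psi_A|_{\sigma=0}$.
For any set $B$ they satisfy
$(-\kappa_B-\Lad_0)\varphi_B=\sum_{j\in B}\Lad_j\varphi_{B\setminus j}-\delta_{B\emptyset}$.
The only term that does not cancel is now $\langle q_A,1\rangle$, which equals $\delta_{A\emptyset}$ by normalization.

Both recursions can always be solved.
For $A=\emptyset$, \EqRef{eq:rec} reads $\psi(H;\sigma)=\tilde\rho(\sigma)\psi(\theta;\sigma)$.
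This holds for every position of the reset, so $\psi(\theta;\sigma)=0$ would force $\psi\equiv0$.
Thus $\psi(\theta;\sigma)\neq0$ for $\Real\sigma\ge0$.
The same is true of $\Delta_\emptyset(\sigma)=\psi(\theta;\sigma)[1-\tilde\rho(\sigma)]/\sigma$, because $|\tilde\rho(\sigma)|<1$ for $\sigma\ne0$ and $\Delta_\emptyset(0)=1/\nu_0$.
Iterating \EqRef{eq:rate} gives a finite sum over chains of subsets,
\begin{equation}\label{eq:chain}
 \HH^\nu_A=\nu_0\sum_{\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k=A}
 (-1)^k\prod_{i=1}^k\frac{\Delta_{A_i\setminus A_{i-1}}(\kappa_{A_i})}{\Delta_\emptyset(\kappa_{A_i})},
\end{equation}
and \EqRef{eq:rec} then gives $\HH^q_A(s)$ from the lower orders at the same $s$.
Derivatives at $s=0$ give the threshold fluxes of the whole moment hierarchy, at every order in the input.

\subsection{Closed form for the leaky neuron}

For the LIF neuron take
\begin{equation}
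 \psi(v;\sigma)=D_0^{-\sigma/2}\,e^{z^2/4}\,\mathcal D_{-\sigma}(z),\qquad z=\frac{\mu_0-v}{\sqrt{D_0}},
\end{equation}
where $\mathcal D$ is the parabolic cylinder function.
It satisfies $\Lad_0\psi=\sigma\psi$, $\psi(v;0)=1$ and
\begin{equation}\label{eq:ladder}
 \partial_v^k\psi(v;\sigma)=\sigma(\sigma+1)\cdots(\sigma+k-1)\,\psi(v;\sigma+k).
\end{equation}
It also behaves as $|v|^{-\sigma}$ when $v\to-\infty$.
The solution of \EqRef{eq:psi} is then a product of commuting factors, one for each mode:
\begin{equation}\label{eq:lif}
 \psi_A(v;\sigma)=\prod_{j\in A}\left(-\frac{\mu_j\,\partial_v}{1+\kappa_j}-\frac{D_j\,\partial_v^2}{2+\kappa_j}\right)\psi(v;\sigma).
\end{equation}

To check this, write the product as $\Pi_A(\partial_v)$, with $\Pi_A(u)$ a polynomial.
Equation~\eqref{eq:ladder} gives $\Lad_0\partial_v^k\psi=(\sigma+k)\partial_v^k\psi$.
The operator $\sigma-\kappa_A-\Lad_0$ therefore acts on $\Pi_A$ as $-(\kappa_A+u\partial_u)$.
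Now $-(\kappa_j+u\partial_u)$ maps the $j$th factor to $\mu_ju+D_ju^2$, so the product rule gives \EqRef{eq:psi}.
Equation~\eqref{eq:ladder} also shows that $\varphi_A$, and $\psi_A$ for $\Real\sigma\ge0$, have bounded derivatives.

It follows that $\HH^q_A$ and $\HH^\nu_A$ are finite rational expressions in parabolic cylinder functions evaluated at threshold and reset, with the limit taken where a sum of frequencies vanishes.
The ladder structure behind \EqRef{eq:lif} was used for the linear rate response in Ref.~\cite{Schuecker2015}.
The cancellation leading to \EqRef{eq:rec} is related to the martingale identities for passage through a moving boundary \cite{Shepp1967,Jaimungal2009}, which Daniels expanded around a linear boundary \cite{Daniels2000}.

At first order, \EqRef{eq:rate} gives $\HH^\nu_1=-\nu_0\Delta_1(\kappa_1)/\Delta_\emptyset(\kappa_1)$, the known transfer function \cite{Brunel1999,Lindner2001}.
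Equation~\eqref{eq:rec} gives $\HH^q_1=\nu_0\HH^g+\tilde\rho(s+\kappa_1)\HH^\nu_1$, as in Ref.~\cite{Falorsi2025}, and evaluates the integral $\HH^g$ that appears there:
\begin{equation}\label{eq:Hg}
 \HH^g(s)=\frac{\mu_1}{1+\kappa_1}\,\frac{\tilde\rho(s)\psi'(\theta)-\psi'(H)}{\psi(\theta)}
 +\frac{D_1}{2+\kappa_1}\,\frac{\tilde\rho(s)\psi''(\theta)-\psi''(H)}{\psi(\theta)} .
\end{equation}
Here $\psi$ is taken at $\sigma=s+\kappa_1$, and $\HH^g$ is the linear response of $\tilde\nu_g$.
At second order,
\begin{equation}
 \HH^\nu_{12}=-\left.\frac{\nu_0\Delta_{12}+\HH^\nu_1\Delta_2+\HH^\nu_2\Delta_1}{\Delta_\emptyset}\right|_{\sigma=\kappa_1+\kappa_2}.
\end{equation}
For $D_1=D_2=0$ this is, up to normalization, the quantity studied in Ref.~\cite{Voronenko2017}.

\subsection{Histograms and consecutive intervals}

The same recursion gives joint statistics.
Let $R_k(s_1,\dots,s_k;t)$ be the rate of spikes at time $t$, each weighted by $\exp(-\sum_i s_i\tau_{(i)})$, where $\tau_{(1)},\dots,\tau_{(k)}$ are the last $k$ intervals counted backwards.
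A reset erases the past of the potential, so $R_0=\nu$ and
\begin{equation}
 R_k(s_1,\dots,s_k;t)=\int_0^\infty e^{-s_1\tau}\nu_g(\tau,t)\,R_{k-1}(s_2,\dots,s_k;t-\tau)\,d\tau .
\end{equation}
The derivation of \EqRef{eq:weak} applies to any bounded source at the reset.
Therefore \EqRef{eq:rec} holds with $s=s_1$ and with $(\HH^q,\HH^\nu)$ replaced by the response functions of $(R_k,R_{k-1})$.

As an application, take $\delta\gamma=(\mu_1,D_1)e^{i\omega t}+\text{c.c.}$ with $\omega\ne0$, and call the conjugate mode $\bar1$.
Two commonly measured quantities have no linear response to this input.
The first is the ISI histogram of a long recording, $\bar\rho=\langle\nu_q\rangle_t/\langle\nu\rangle_t$.
By \EqRef{eq:volterra}, its Laplace transform is
\begin{equation}
 \tilde\rho(s)+\frac{\varepsilon^2}{\nu_0}\left[\HH^q_{1\bar1}(s)-\tilde\rho(s)\,\HH^\nu_{1\bar1}\right]+O(\varepsilon^4).
\end{equation}

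The second is the covariance between an interval $\tau_0$ and the $k$th following interval $\tau_k$.
Given the time $t$ at which $\tau_0$ ends, the two are independent.
The conditional mean of $\tau_0$ is $m_1(t)$, with linear response
\begin{equation}
 \HH^{m_1}=-\nu_0^{-1}\,\partial_s\HH^q_1(0)-\nu_0^{-2}\,\HH^\nu_1 .
\end{equation}
The mean of an interval that starts at $t$ is $\int\tau\,\nu_g(\tau,t+\tau)\,d\tau$, with linear response
\begin{equation}
 \HH^{\to}=-\partial_s\HH^g(-i\omega)=\tilde\rho(-i\omega)\,\varphi_1(\theta)-\varphi_1(H).
\end{equation}
For the LIF neuron with $D_1=0$, continuation to a decaying exponential recovers the correction found in Ref.~\cite{Lindner2004}.
Averaging over the $k-1$ intervening intervals multiplies $\HH^\to$ by $\tilde\rho(-i\omega)^{k-1}$, and the phase of $t$ is uniform up to $O(\varepsilon)$.
The covariance of the two conditional means is thus
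\begin{equation}
 \mathrm{Cov}(\tau_0,\tau_k)=2\varepsilon^2\,\Real\!\left[\HH^{m_1}\,\overline{\HH^{\to}}\,\tilde\rho(i\omega)^{k-1}\right]+O(\varepsilon^4),\qquad k\ge1 .
\end{equation}
Odd orders vanish because $\varepsilon\to-\varepsilon$ is a shift by half a period.
This formula holds at any noise level, whereas the theory of Ref.~\cite{Schwalger2015} for the perfect integrator assumes weak fluctuations.

\section{Nonlinear dynamics}

We now drop the assumption that the perturbation $\delta\gamma=(\delta\mu,\delta D)$ is small.
All the bounds below carry a factor $e^{-\lambda\tau}$.
They therefore apply term by term to the firing rate and to the numerator of every moment in \EqRef{eq:moments}.

\subsection{Response after a stimulus onset}

Let the population be stationary for $t<0$, and let $\delta\gamma$ be any bounded measurable stimulus on $[0,T]$.
Appendix~\ref{app:conv} shows that $\nu_q$ is then holomorphic wherever $\inf_t\Real(D_0+\varepsilon\,\delta D)>0$, with no restriction on the mean.
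Consequently, for every $\varrho<D_0/\|\delta D\|$ there is a constant $C$ such that
\begin{equation}\label{eq:onset}
 |\nu_q^{(n)}(\tau,t)|\le C\varrho^{-n}e^{-\lambda\tau},\qquad t\le T .
\end{equation}
If only the mean is modulated, the decay is faster than geometric:
\begin{equation}\label{eq:entire}
 |\nu_q^{(n)}(\tau,t)|\le C\left(\frac{C\|\delta\mu\|}{\sqrt n}\right)^{\!n}e^{-\lambda\tau},\qquad t\le T,\quad n\ge1,
\end{equation}
where $C$ depends only on the neuron, $\gamma_0$ and $T$.
\emph{The response series at $\varepsilon=1$ thus converges to the exact $\nu_q$ whenever $\|\delta D\|<D_0$, however large $\delta\mu$ is.}

For a sinusoidal modulation, the condition $\|\delta D\|<D_0$ says only that the variance stays positive.
The radius $D_0/\|\delta D\|$ cannot be improved in general, as Appendix~\ref{app:conv} shows with a step in variance.
For bounded observables and modulations of the mean, entire dependence on $\varepsilon$ also follows from Girsanov's formula.
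That argument is not available for the variance, since different variances give mutually singular laws of paths.

\subsection{Sustained input}

When the input has acted since the remote past, the plain series can diverge even if only the mean is perturbed.
Consider a constant shift of $\mu$ in the LIF neuron, for which \cite{Siegert1951}
\begin{equation}
 \frac1\nu=\int_0^\infty\frac{e^{u\theta}-e^{uH}}{u}\,e^{-u\mu-D_0u^2/2}\,du .
\end{equation}
This is an entire function of $\mu$ of order at most two.
If it had no zeros, Hadamard's theorem would make it the exponential of a polynomial.
That is incompatible with its decay as $(\theta-H)/\mu$ for $\mu\to+\infty$.
Hence $\nu$ has a complex pole, and its series has a finite radius of convergence.

By \EqRef{eq:bound}, however, singularities stay a fixed distance away from the real inputs.
We can avoid them with a logarithmic change of variable, a device also used to approximate partition functions \cite{Barvinok2016}.
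For $L>0$ let
\begin{equation}
 \Phi(z)=-\frac{\log[1-(1-e^{-L})z]}{L},\qquad
 w_{N,n}=\frac{n!}{L^n}\sum_{j=n}^N\genfrac{[}{]}{0pt}{}{j}{n}\frac{(1-e^{-L})^j}{j!},
\end{equation}
where the brackets in the sum are unsigned Stirling numbers of the first kind.
The weight $w_{N,n}$ is the sum of the Taylor coefficients of $\Phi^n$ up to degree $N$.
These coefficients are nonnegative and $\Phi(1)=1$, so $0\le w_{N,n}\le1$.

\emph{For every input $\gamma=\gamma_0+\delta\gamma\in\mathcal K$, every $L\ge4M/\eta$, and all $N$, $\tau$ and $t$,}
\begin{equation}\label{eq:resum}
 \left|\nu_q(\tau,t)-\sum_{n=0}^Nw_{N,n}\,\nu_q^{(n)}(\tau,t)\right|
 \le C\exp\!\left(L-\frac{Ne^{-L}}3-\lambda\tau\right).
\end{equation}

To prove this, set $\varrho=(1-e^{-L}/2)/(1-e^{-L})\ge1+e^{-L}/2$.
For $|z|\le\varrho$, the argument of the logarithm has positive real part and modulus between $e^{-L}/2$ and $2$.
The point $\Phi(z)$ is therefore within $[(\log2)^2+\pi^2/4]^{1/2}/L<2/L$ of the segment $[0,1]$.
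Since $\mathcal K$ is convex and $\|\delta\gamma\|\le2M$, the input $\gamma_0+\Phi(z)\,\delta\gamma$ is within $\eta$ of $\mathcal K$.
By \EqRef{eq:bound}, its flux $F(z)=\nu_q(\tau,t)$ is holomorphic on this disk and bounded by $Ce^{-\lambda\tau}$.
The exact flux is $F(1)$, and the weighted sum is the Taylor polynomial of $F$ of degree $N$ evaluated at $z=1$.
Cauchy's estimate bounds their difference by $Ce^{-\lambda\tau}\varrho^{-N}/(\varrho-1)$.
Finally $\log\varrho\ge e^{-L}/3$, which gives \EqRef{eq:resum}.

Equations~\eqref{eq:rec}, \eqref{eq:rate} and \eqref{eq:resum} together are the main result of this paper.
With Eqs.~\eqref{eq:volterra} and \eqref{eq:lif}, they give the phase-resolved ISI statistics of a sinusoidally driven LIF population, at any amplitude, as a limit of explicit finite sums.
For a single sinusoid, $\HH^q_A$ depends only on how many copies of each of the two modes $A$ contains, so only $O(N^2)$ response functions are needed.
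The constants in \EqRef{eq:resum} do not depend on the frequency content of the input.
Nor is it necessary to know $\eta$.
The choice $L=\log\log N$ gives weights that are the same for all neurons and inputs, with an error $O(e^{-N/(3\log N)}\log N)$.

\subsection{Coupled populations}

In a mean-field network the input is
\begin{equation}\label{eq:net}
 \gamma(t)=\gamma_{\rm ext}(t)+(J_\mu,J_D)\,(p_D*\nu)(t),\qquad J_D\ge0,
\end{equation}
where $p_D$ is the distribution of delays.
We assume that $\gamma_{\rm ext}$ is bounded and that $\inf D_{\rm ext}>0$.
On a limit cycle with bounded rate, this input belongs to some $\mathcal K$.
Equation~\eqref{eq:resum} then gives the ISI statistics from the rate alone, at any distance from the bifurcation.

For transients the rate need not be known in advance.
Suppose that all delays are at least $t_d>0$, that the network is stationary for $t<0$, and that $\varepsilon\,\delta\gamma$ is then added to $\gamma_{\rm ext}$, with the assumptions above holding for $0\le\varepsilon\le1$.
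The Taylor coefficients of the network response follow by inserting \EqRef{eq:net} into the single-neuron series.
Appendix~\ref{app:conv} shows that \EqRef{eq:resum} holds for these coefficients on $[0,T]$ and for all large $L$, with constants that now depend on the network, the stimulus and $T$.
This is true at any coupling strength, whether or not the stationary state is stable.
If $J_D=0$ and $\delta D=0$, the unweighted series converges for every $\varepsilon$.

\section{Discussion}

We have extended the ISI response theory of Ref.~\cite{Falorsi2025} from first order to all orders, and from weak input to input of any strength.
The voltage density drops out of the calculation.
For a general drift one integrates ordinary differential equations, and for the LIF neuron the result is in closed form.
The recursion also gives the joint law of consecutive intervals, which the moment hierarchy does not contain.

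The convergence results show that the response functions of one stationary state determine the behavior of the population far from it.
After a stimulus onset they can be summed directly, as long as the variance modulation is below 100\%.
In all other cases covered here, complex singularities may limit the plain series, but the weighted series still converges.

Several limits remain.
We have not estimated $\eta$ sharply, and the guaranteed rate may be slow for weak noise or very strong input.
We report no numerical tests, so we do not claim that the series is faster than direct integration.
The model has voltage-independent input and no absolute refractory period, and the result for network transients is restricted to finite times.
Locating the singularities as a function of frequency would indicate how many orders are needed in practice.

\appendix

\section{Details on the Green function for complex inputs}\label{app:green}

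We adapt the parametrix method \cite{Friedman1964} to complex inputs.
Put $x=\theta-v\in(0,\ell)$, with $\ell=\theta-\alpha$ or $\ell=\infty$, and let $h=\theta-H$.
The drift of $X=\theta-V$ is $-\zeta x+b(x,t)$, where $\zeta=0$ with a barrier and $\zeta=1$ for the LIF neuron.
In both cases $b$ is bounded, and we set $\beta=\sup|b|$.

We allow complex $b$ and $D$, with $\Real D\ge d$ and $|D|\le M$, and consider durations $0<r=t-t'\le R$.
In this appendix the constants depend on $d$, $M$, $R$, $h$ and $\ell$, but not on $\beta$.

\subsection{Reference kernel}

Let $\mathcal N(z;\Sigma)=(2\pi\Sigma)^{-1/2}e^{-z^2/2\Sigma}$ and $\Sigma=2\int_{t'}^te^{-2\zeta(t-u)}D(u)\,du$.
For $b=0$, the method of images gives the density of the neuron killed at threshold:
\begin{equation}
 U(x,t|y,t')=\sum_m(-1)^m\left[\mathcal N(x-ye^{-\zeta r}-2m\ell;\Sigma)-\mathcal N(x+ye^{-\zeta r}-2m\ell;\Sigma)\right].
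\end{equation}
The sum runs over all integers with a barrier, and has only the unshifted term $m=0$ otherwise.
The threshold flux is $k_0(t|y,t')=D(t)\,\partial_xU(0,t|y,t')$, and $\int U\,dx=1-\int_{t'}^tk_0\,du$.

Let $Q_r(x,y)$ be the same sum with all signs positive and with $D$ replaced by the constant $D_*=4M^2/d$.
This is the transition density of a real diffusion reflected at the endpoints.
It satisfies the Chapman--Kolmogorov equation, as well as
\begin{equation}\label{eq:Q}
 \int(1+x)\,Q_r(x,y)\,dx\le C(1+y),\qquad Q_r(0,y)\le Cr^{-1/2}e^{-cy^2/r}.
\end{equation}

Write $a_r=2\int_0^re^{-2\zeta u}du$, which is comparable to $r$.
Then $d\,a_r\le|\Sigma|\le Ma_r$ and $\Real\Sigma^{-1}\ge d/(M^2a_r)$.
Using $(z+\xi)^2\ge z^2/2-\xi^2$ and absorbing powers of $z/\sqrt r$ into the Gaussian, we find
\begin{equation}\label{eq:gauss}
 \left(1+\frac{|z|}{\sqrt r}\right)\left|\partial_z^j\mathcal N(z+\xi;\Sigma)\right|\le Cr^{-j/2}\,\mathcal N(z;D_*a_r)
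\end{equation}
for $j\le2$ and $|\xi|\le\sqrt r$.
This implies
\begin{gather}
 |U|+\sqrt r\,|\partial_yU|\le C\min\{1,x^{1/2}r^{-1/4}\}\,Q_r(x,y),\label{eq:U}\\
 |k_0|\le Cyr^{-1}Q_r(0,y),\qquad y^{1/2}|\partial_yk_0|\le Cr^{-3/4}Q_r(0,y).\label{eq:k0}
\end{gather}
For $x\ge\sqrt r$, \EqRef{eq:U} is immediate.
For $x<\sqrt r$ it follows from the mean value inequality, since $U$ and $\partial_yU$ vanish at $x=0$.
The first bound in \EqRef{eq:k0} follows in the same way, since $k_0$ vanishes at $y=0$.
The second uses the prefactor in \EqRef{eq:gauss} and the fact that every image lies at distance at least $ye^{-\zeta R}$ from the origin.

\subsection{Adding the drift}

Define the Green function $G$ and its flux $k$ by
\begin{align}
 G(x,t|y,t')&=U(x,t|y,t')+\int_{t'}^t\!du\int\!dz\;\partial_zU(x,t|z,u)\,b(z,u)\,G(z,u|y,t'),\label{eq:G}\\
 k(t|y,t')&=k_0(t|y,t')+\int_{t'}^t\!du\int\!dz\;\partial_zk_0(t|z,u)\,b(z,u)\,G(z,u|y,t').\label{eq:k}
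\end{align}
By \EqRef{eq:U} and Euler's beta integral, the $n$th term in the iteration of \EqRef{eq:G} is at most $C(C\beta\sqrt r)^nQ_r/\Gamma(1+n/2)$.
Summing gives $|G|\le Ce^{C\beta^2r}Q_r$.
We insert this bound in \EqRef{eq:G} and use the second entry of the minimum in \EqRef{eq:U}.
Since $\beta\sqrt r\le e^{\beta^2r}$, we obtain
\begin{equation}\label{eq:Gbound}
 |G|\le Ce^{C\beta^2r}\min\{1,x^{1/2}r^{-1/4}\}\,Q_r(x,y).
\end{equation}
The factor $x^{1/2}$ makes \EqRef{eq:k} absolutely convergent.
Indeed, after \EqRef{eq:k0} is used, the remaining time integral is $\int_{t'}^t(t-u)^{-3/4}(u-t')^{-1/4}du$, which is a finite constant.
Thus
\begin{equation}\label{eq:kbound}
 |k(t|y,t')|\le Ce^{C\beta^2r}\left(\beta+\frac yr\right)r^{-1/2}e^{-cy^2/r},
 \qquad |k(t|h,t')|\le Ce^{C\beta^2r}.
\end{equation}
In particular, $\int_{t'}^{t'+R}|k|\,dt$ is bounded uniformly in $y$.

Suppose that the input depends holomorphically on parameters, with locally uniform $d$, $M$ and $\beta$.
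All the integrals and series above are then dominated, so $G$ and $k$ are holomorphic in those parameters.

For real input they have the expected meaning.
Take a smooth $\chi$ with compact support in $(0,\ell)$, and apply It\^o's formula to $\int\chi(x)U(x,t|X_u,u)\,dx$ up to the first spike.
This shows that the law of the killed neuron satisfies \EqRef{eq:G}.
The total variation $e(t)$ of its difference from $G$ obeys $e(t)\le C\beta\int_{t'}^t(t-u)^{-1/2}e(u)\,du$, and so vanishes.
Integrating \EqRef{eq:G} over $x$ and using Fubini's theorem gives $\int G\,dx=1-\int_{t'}^tk\,du$.
Hence $k$ is the first-passage density, and
\begin{equation}
 g(v,\tau,t)=G(\theta-v,t|h,t-\tau),\qquad \nu_g(\tau,t)=k(t|h,t-\tau).
\end{equation}

\subsection{Reinjection}

The firing rate and the density of a neuron started at $y$, with resets included, are given by
\begin{align}
 \nu(t|y,t')&=k(t|y,t')+\int_{t'}^tk(t|h,u)\,\nu(u|y,t')\,du,\label{eq:renew}\\
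 P(x,t|y,t')&=G(x,t|y,t')+\int_{t'}^tG(x,t|h,u)\,\nu(u|y,t')\,du.\label{eq:P}
\end{align}
The kernel of \EqRef{eq:renew} is bounded, so its iteration converges and preserves holomorphy.
Gronwall's inequality bounds $\int_{t'}^{t'+R}|\nu|\,dt$ uniformly in $y$.
By Eqs.~\eqref{eq:Q} and \eqref{eq:Gbound}, $G$ and $P$ are then bounded operators on measures with the norm $\|m\|_*=\int(1+x)\,d|m|$.
Their norms are controlled by $d$, $M$, $R$ and $\beta$.

For real input, $P$ conserves mass, and $G$, $k$, $P$ and $\nu$ satisfy the Chapman--Kolmogorov relations.
These identities extend to a complex input $\gamma'+i\gamma''$, with $\gamma'$ and $\gamma''$ real, by continuing $\gamma'+\varepsilon\gamma''$ from small real $\varepsilon$ to $\varepsilon=i$.

\section{Details on the entrained state}\label{app:state}

We use Harris' theorem in the form of Ref.~\cite{Hairer2011}.
Suppose that a Markov kernel $P$ and a function $\mathcal V\ge0$ satisfy $P\mathcal V\le a\mathcal V+C_0$ with $a<1$.
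Suppose also that $P(y,\cdot)\ge p_0\pi$ whenever $\mathcal V(y)\le Y$, where $p_0>0$, $\pi$ is a probability measure, and $Y>2C_0/(1-a)$.
Then $P$ strictly contracts measures of zero mass in a norm $\int(1+c\mathcal V)\,d|m|$.
The constant $c>0$ and the contraction factor depend only on $a$, $C_0$, $Y$ and $p_0$.

\subsection{Real inputs}

We verify these hypotheses for steps of length $2$, with $\mathcal V=x$, uniformly over $\mathcal K$ and over the starting time.
With a barrier, $X\le\ell$.
For the LIF neuron, $b$ is bounded, each spike adds $h$ to $X$, and the expected number of spikes is bounded by Appendix~\ref{app:green}.
In both cases $\mathbb E X_{t'+2}\le e^{-2}y+C_0$, and we take $Y=4C_0$.

Before the first spike, $X_t$ is at most $y+\beta(t-t')$ plus a centered Gaussian variable of variance at least $2d(t-t')$.
A neuron started at $y\le Y$ therefore fires within unit time with probability at least some $p_1>0$.

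Next let $I=[h-\sqrt{r_0},h+\sqrt{r_0}]$ with $r_0$ small.
For $x,y\in I$ and $r_0\le r\le2r_0$, the direct Gaussian dominates its images, so $U\ge cr_0^{-1/2}$.
Equation~\eqref{eq:G} gives $|G-U|\le C\sqrt r\,Q_r\le C$.
Here $c$ and $C$ do not depend on $r_0$, so we can fix $r_0$ such that $G\ge cr_0^{-1/2}/2$ on $I\times I$.
Any duration in $[1,2]$ is a sum of at most $2/r_0$ such steps.
Hence $G(x,t'+2|h,u)\ge p_2>0$ for $x\in I$ and $u\in[t',t'+1]$.
By the strong Markov property, $P(x,t'+2|y,t')\ge p_1p_2$ for $x\in I$ and $y\le Y$.

Harris' theorem now applies to every step, with a common norm and a common factor.
It also applies to the killed neuron, if we add an absorbing state $\dagger$ with $\mathcal V(\dagger)=0$ and take $\pi=\delta_\dagger$.
Applied to $\delta_y-\delta_\dagger$, it shows that $G$ decays exponentially.
We can therefore choose $R$ such that, on every block of length $R$,
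\begin{equation}\label{eq:contract}
 \|Gm\|_*\le\tfrac14\|m\|_*\ \text{ for all } m,\qquad
 \|Pm\|_*\le\tfrac14\|m\|_*\ \text{ for all $m$ of zero mass}.
\end{equation}

\subsection{Complex inputs}

Keep this $R$ fixed.
By Appendix~\ref{app:green}, the block operators are holomorphic and uniformly bounded within distance $d/2$ of $\mathcal K$.
Cauchy's estimate makes them Lipschitz in the input, in operator norm, within distance $d/4$.
There is thus an $\eta>0$ such that \EqRef{eq:contract} holds with $1/2$ in place of $1/4$ within distance $\eta$ of $\mathcal K$.
Since $P$ still conserves mass, both bounds can be iterated.
With $\lambda=(\log2)/R$, we obtain for all $t>t'$
\begin{equation}\label{eq:decay}
 \|Gm\|_*\le Ce^{-\lambda(t-t')}\|m\|_*,
\end{equation}
and the same bound for $P$ on measures of zero mass.

Moving the starting time $t'$ back by at most $R$ changes $P(\cdot,t|h,t')$ by $O(e^{-\lambda(t-t')})$.
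The limit $p(\cdot,t)$ as $t'\to-\infty$ therefore exists.
It is bounded in $\|\cdot\|_*$, holomorphic in the input, and independent of the starting point.
The fluxes are recovered from
\begin{align}
 \nu(t)&=\int\nu(t|y,t-1)\,p(y,t-1)\,dy,\\
 \nu_g(\tau,t)&=\int k(t|y,t-1)\,G(y,t-1|h,t-\tau)\,dy,\qquad\tau>1 .
\end{align}
By Eqs.~\eqref{eq:kbound} and \eqref{eq:renew}, the first factor in each integral is bounded uniformly in $y$.
For $\tau\le1$, \EqRef{eq:kbound} bounds $\nu_g$ directly.
Together with \EqRef{eq:decay}, this proves \EqRef{eq:bound}.
Dominated convergence in Eqs.~\eqref{eq:renew} and \eqref{eq:P} then gives $\nu=\int\nu_q\,d\tau$ and $p=\int q\,d\tau$, as used in the main text.

\section{Additional details on the response after an onset}\label{app:conv}

\subsection{Bounds on the coefficients}

Let the input equal $\gamma_0$ for $t<0$ and be complex on $[0,T]$, with $\Real D\ge d$ and $|D|\le M$.
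We use Appendix~\ref{app:green} with $R=T+1$.
If $\phi_0$ is the stationary density, then for $0\le t\le T$
\begin{equation}
 \nu(t)=\int k(t|y,-1)\,\phi_0(y)\,dy+\int_{-1}^tk(t|h,u)\,\nu(u)\,du,
\end{equation}
with $\nu=\nu_0$ on $[-1,0)$.
By \EqRef{eq:kbound}, the first term is at most $Ce^{C\beta^2(t+1)}$ and the kernel is at most $Ce^{C\beta^2(t-u)}$.
Gronwall's inequality for $e^{-C\beta^2(t+1)}|\nu(t)|$ gives $|\nu|\le Ce^{C\beta^2}$.

The same bound holds for $\nu_g(\tau,t)$ when $t-\tau\ge-1$.
For earlier resets we apply the Chapman--Kolmogorov relation at time $-1$, and use \EqRef{eq:decay} for the constant input $\gamma_0$.
Altogether, $\nu_q$ is holomorphic in the input and
\begin{equation}\label{eq:growth}
 |\nu_q(\tau,t)|\le Ce^{C\beta^2-\lambda\tau},\qquad t\le T .
\end{equation}

For the input $\gamma_0+\varepsilon\,\delta\gamma$ with $|\varepsilon|\le\varrho<D_0/\|\delta D\|$, the real part of the variance is bounded below.
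Cauchy's estimate then gives \EqRef{eq:onset}.
If $\delta D=0$, \EqRef{eq:growth} holds for all $\varepsilon$, with $\beta\le C+|\varepsilon|\,\|\delta\mu\|$.
Cauchy's estimate on the circle $|\varepsilon|=\sqrt n/\|\delta\mu\|$ gives \EqRef{eq:entire}.

\subsection{Sharpness of the radius}

Take a LIF neuron with $\mu_0<\theta$, $\delta\mu=0$, and $\delta D$ a positive constant for $t\ge0$.
Let $S(D)=\int_1^2\nu\,dt$, where $D=D_0+\varepsilon\,\delta D$.
Resets only increase $X$, so
\begin{equation}
 X_t\ge(\theta-\mu_0)(1-e^{-t})-\sqrt{2D}\int_0^te^{-(t-u)}dW_u .
\end{equation}
A spike in $[1,2]$ thus has probability $O(e^{-c/D})$ as $D\downarrow0$.
After a reset, the deterministic part of $X$ stays above $\min\{h,\theta-\mu_0\}$.
Each further spike in that window therefore has conditional probability $O(e^{-c/D})$ as well.

It follows that $S(D)=O(e^{-c/D})$.
If the series for $\nu$ converged uniformly on $[1,2]$ for some $|\varepsilon|>D_0/\delta D$, then $S$ would be holomorphic on a disk containing $D=0$.
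It would vanish to all orders there, and hence identically, in contradiction with $S(D_0)=\nu_0$.

\subsection{Networks with delay}

We proceed by induction over windows of length $t_d$.
Suppose that $\nu$ is bounded and holomorphic in $\varepsilon$ for $t<jt_d$, on a complex neighborhood of $[0,1]$.
This is true for $j=0$.
By \EqRef{eq:net}, the input then has the same properties for $t<(j+1)t_d$.
For $\varepsilon\in[0,1]$ we have $\nu\ge0$, so $D\ge\inf D_{\rm ext}$.
By Cauchy's estimate, $\Real D\ge\frac12\inf D_{\rm ext}$ on a smaller neighborhood.
The construction leading to \EqRef{eq:growth} then extends $\nu$ and $\nu_q$ to the next window.

After finitely many steps, $\nu_q$ is holomorphic and bounded by $Ce^{-\lambda\tau}$ for $t\le T$, on a neighborhood of $[0,1]$.
This is all that the proof of \EqRef{eq:resum} requires.
If $J_D=0$ and $\delta D=0$, the variance is constant and the domain never has to be reduced, so $\nu_q$ is entire in $\varepsilon$.

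\end{document}
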